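\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{maintheo}{Main Theorem}
\newtheorem*{introtheo}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LC}{\mathsf{LC}}
\newcommand{\Rep}{\mathsf{Rep}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title{Epimorphisms of Locally Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

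\begin{abstract}
Let $f\colon H\to G$ be a continuous homomorphism of locally compact groups, and let $N$ be the intersection of the kernels of the continuous homomorphisms from the identity component $G^\circ$ to compact groups. We prove that $f$ is an epimorphism of locally compact groups if and only if $f(H)N$ is dense in $G$ and restriction along $f$ is fully faithful on finite-dimensional representations. We deduce that all epimorphisms with codomain $G$ have dense range exactly when $G^\circ$ is amenable, and that the category of locally compact groups is cowellpowered. We also answer three questions of Pestov and Uspenskij on epimorphisms of Lie groups. In particular, a morphism of connected abelian Hilbert--Lie groups can be an epimorphism among all locally convex Lie groups without having dense range.
\end{abstract}

\tableofcontents

\section*{Introduction}

A continuous homomorphism with dense range is an epimorphism in any category of Hausdorff topological groups. The \emph{epimorphism problem}, raised by Hofmann in the late 1960s, asks whether there are other epimorphisms. There are none for compact groups, by results of Poguntke \cite{Pog} and Reid \cite{Reid}. For the category of all Hausdorff groups, Nummela \cite{Num} showed that an epimorphism with locally compact codomain has dense range, and Uspenskij \cite{Usp} eventually found an epimorphism whose range is not dense.

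Nummela's theorem tests a morphism against groups that are far from locally compact. Inside the category $\LC$ of locally compact groups there are fewer tests and, hence, more epimorphisms. The standard example is the inclusion of the triangular matrices in $\SL_2(\R)$. Examples of this kind led to the theory of epimorphic Lie subalgebras \cite{Berg,Reid} and to the theory of epimorphic subgroups of linear algebraic groups, developed by Bien and Borel \cite{BB}. In these two settings, a subobject is epimorphic precisely when it has the same fixed vectors as the ambient object in every finite-dimensional representation.

To our knowledge, no description of the epimorphisms of $\LC$ itself has been available. The usual test by the cokernel pair is not at hand, since even coproducts rarely exist in $\LC$ \cite{Chi}. The test by representations is not sufficient either, since a locally compact group may have only trivial finite-dimensional representations. We show that exactly one further condition is needed. Write $N(G)$ for the intersection of the kernels of the morphisms from $G^\circ$ to compact groups. Theorem \ref{main} states the following.

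\begin{maintheo}
A morphism $f\colon H\to G$ is an epimorphism of $\LC$ if and only if
\begin{itemize}
\item[--] the subgroup $f(H)N(G)$ is dense in $G$, and
\item[--] in every finite-dimensional representation of $G$, the vectors fixed by $f(H)$ are fixed by $G$.
\end{itemize}
\end{maintheo}

No connectedness, countability or compact generation is assumed. From this we obtain, in Theorem \ref{amenable}, the codomains for which Hofmann's question has a positive answer inside $\LC$.

\begin{introtheo}
Every epimorphism of $\LC$ with codomain $G$ has dense range if and only if $G^\circ$ is amenable.
\end{introtheo}

The Main Theorem also decides when the inclusion of a lattice is an epimorphism (Corollary \ref{lattice}), and it implies that $\LC$ is cowellpowered (Corollary \ref{cowell}).

Pestov and Uspenskij \cite{PU} studied the epimorphism problem for Lie groups. For two categories of groups, one contained in the other, they ask whether a morphism of the smaller one which is an epimorphism of the larger one has dense range. The table in \cite[Section 7]{PU} leaves three cases open for morphisms of finite-dimensional Lie groups and of Banach--Lie groups. Theorems \ref{frechet} and \ref{hilbert} settle these three cases.

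\begin{introtheo}
\leavevmode
\begin{itemize}
\item[--] A morphism of finite-dimensional Lie groups, with any number of components, which is an epimorphism of regular Fr\'echet--Lie groups has dense range.
\item[--] There is a morphism of connected Banach--Lie groups whose range is not dense and which is an epimorphism both of regular Fr\'echet--Lie groups and of locally convex Lie groups.
\end{itemize}
\end{introtheo}

The same table records examples of morphisms of finite-dimensional Lie groups that are epimorphisms of Banach--Lie groups and do not have dense range. Theorem \ref{banach} determines all of them. We do not treat the rows of the table that concern morphisms between Lie groups beyond the Banach setting.

Section \ref{components} fixes notation and recalls the structure theory that we need. Section \ref{tests} proves that the two conditions of the Main Theorem are necessary. Its main tool is the wreath product embedding of Krasner and Kaloujnine \cite{KK}, which stays inside $\LC$ when the base group is compact.

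In Section \ref{mainsection} we prove sufficiency. We compare two morphisms into a group $L$ successively modulo $L^\circ$, modulo the largest compact normal subgroup of $L^\circ$, and in $L$ itself. The section ends with examples and counterexamples.

Section \ref{amenablesection} treats amenable identity components, using a commutator estimate of the kind employed by Zassenhaus and Auslander in generalizations of Bieberbach's theorem \cite{Aus,Rag}. Section \ref{liesection} contains the results on Lie groups.

\section{Identity components}\label{components}

Topological groups are Hausdorff, and \emph{morphisms} are continuous homomorphisms. Until Section \ref{liesection}, Lie groups are finite-dimensional. They may have any number of components. A \emph{representation} is a continuous linear action on a finite-dimensional real vector space. Complex representations are regarded as real ones.

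We use the following classical facts about a locally compact group $G$.

\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The compact open subgroups of $G/G^\circ$ form a base of neighbourhoods of the identity. The preimage $U\subseteq G$ of such a subgroup has arbitrarily small compact normal subgroups $K$ such that $U/K$ is a Lie group. For each such $K$, the subgroup $G^\circ K$ is open (van Dantzig, Gleason and Yamabe; see \cite{MZ}).
\item\label{S2} The group $G^\circ$ has a largest compact normal subgroup $W$, and $G^\circ/W$ is a Lie group. Moreover, $G^\circ$ is the product of $W$ and the centralizer $Z_{G^\circ}(W)$ (Iwasawa \cite{Iwa}, together with \ref{S1}).
\item\label{S3} If $G$ is connected and its morphisms to compact groups separate points, then $G\cong\R^n\times C$ with $C$ compact (Freudenthal and Weil; see \cite[16.4.6]{Dix}).
\end{enumerate}

\begin{defi}[$W(G)$ and $N(G)$]
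We denote by $W(G)$ the largest compact normal subgroup of $G^\circ$, and by $N(G)$ the intersection of the kernels of all morphisms from $G^\circ$ to compact groups. We say that $G$ is \emph{reduced} if $W(G)$ is trivial.
\end{defi}

Both subgroups are closed and invariant under all automorphisms of $G^\circ$, so they are normal in $G$. If $M\subseteq G^\circ$ is closed and normal in $G$, then $(G/M)^\circ=G^\circ/M$. Hence $G/W(G)$ is reduced, and the identity component of $G/N(G)$ has the form $\R^n\times C$ of \ref{S3}.

\begin{rem}\label{centralizes}
By \ref{S2}, the group $G^\circ/Z_{G^\circ}(W(G))$ is compact. Therefore $N(G)$ centralizes $W(G)$.
\end{rem}

\begin{lem}[Reduced groups]\label{reduced}
Let $G$ be reduced, and let $\mathfrak g$ be the Lie algebra of $G^\circ$.
\begin{enumerate}[i)]
\item $G$ has an open subgroup of the form $G^\circ\times K$, with $K$ compact.
\item The conjugation action $\Ad\colon G\to\GL(\mathfrak g)$ is continuous.
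\item Every closed connected abelian normal subgroup of $G^\circ$ is a vector group.
\end{enumerate}
\end{lem}

\begin{proof}
Take $U$ and $K$ as in \ref{S1}. The subgroup $K\cap G^\circ$ is compact and normal in $G^\circ$, so it is trivial. Since $K$ and $G^\circ$ are normal in $U$, they commute. The multiplication $G^\circ\times K\to G^\circ K$ is then a proper continuous bijection, hence an isomorphism. This proves i).

The homomorphism $\Ad$ is continuous on the open subgroup $G^\circ\times K$, which gives ii). For iii), the maximal torus of such a subgroup is compact and normal in $G^\circ$.
\end{proof}

\section{Semidirect products and wreath products}\label{tests}

\begin{defi}[Epimorphic subgroups]
Let $H$ be a closed subgroup of a locally compact group $G$.
\begin{itemize}
\item[--] $H$ is \emph{epimorphic} if any two morphisms from $G$ to a locally compact group that agree on $H$ are equal.
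\item[--] $H$ is \emph{linearly epimorphic} if $V^H=V^G$ for every representation $V$ of $G$.
\end{itemize}
\end{defi}

A morphism is an epimorphism of $\LC$ if and only if the closure of its range is epimorphic. If $H$ is epimorphic in $G$, then so is every closed subgroup containing it, and the closure of its image in any quotient $G/M$ is epimorphic in $G/M$.

\begin{rem}[The restriction functor]\label{functor}
Applying the definition to the representations $\mathrm{Hom}(V,V')$, we see that $H$ is linearly epimorphic if and only if the restriction functor $\Rep(G)\to\Rep(H)$ is fully faithful.
\end{rem}

\begin{lem}[Semidirect products]\label{semidirect}
Let $H$ be epimorphic in $G$, and let $G$ act continuously by automorphisms on a locally compact group $M$. Then $M^H=M^G$. In particular, $H$ is linearly epimorphic.
\end{lem}

\begin{proof}
For $m\in M$, the inclusion $G\to M\rtimes G$ and its conjugate by $m$ agree exactly on the stabilizer of $m$.
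\end{proof}

We need the theorem of Poguntke and Reid in the following form.

\begin{lem}[Compact groups \cite{Pog,Reid}]\label{compact}
If $D$ is a proper closed subgroup of a compact group $C$, there are two distinct morphisms from $C$ to a unitary group $\mathrm U(n)$ that agree on $D$.
\end{lem}

\begin{proof}
By the Peter--Weyl theorem for $C/D$, some finite-dimensional unitary representation $V$ of $C$ has a vector $v$ that is fixed by $D$ and not by $C$. The line through $(v,1)$ in $V\oplus\C$ is stable under $D$ and not under $C$. Take the representation $V\oplus\C$ and its conjugate by the orthogonal reflection in this line.
\end{proof}

The next lemma lets us use morphisms that are defined only on an open subgroup.

\begin{lem}[Wreath products]\label{wreath}
Let $H$ be epimorphic in $G$, and let $U$ be an open subgroup of $G$.
\begin{enumerate}[i)]
\item $HU=G$.
\item Two morphisms from $U$ to a compact group that agree on $H\cap U$ are equal.
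\end{enumerate}
\end{lem}

\begin{proof}
Let $X=G/U$, a discrete set. For a compact group $C$, let $G$ act on the compact group $C^X$ by $(gc)(x)=c(g^{-1}x)$. This action is continuous, because $g\mapsto g^{-1}x$ is locally constant for each $x$.

For $C=\Z/2$, the indicator function of $HU/U$ is fixed by $H$. By Lemma \ref{semidirect} it is fixed by $G$. This proves i).

Now let $C$ be any compact group. By i), we can choose a representative $t_x\in H$ of each coset $x\in X$, with $t_U=1$. For a morphism $a\colon U\to C$, define
\[
\widehat a\colon G\to C^X\rtimes G,\qquad \widehat a(g)=(a_g,g),\qquad a_g(x)=a\bigl(t_x^{-1}\,g\,t_{g^{-1}x}\bigr).
\]
We have $a_{gg'}(x)=a_g(x)\,a_{g'}(g^{-1}x)$, so $\widehat a$ is a homomorphism. It is continuous because each coordinate $g\mapsto a_g(x)$ is continuous.

For $h\in H$, the element $t_x^{-1}ht_{h^{-1}x}$ lies in $H\cap U$. So, if $a$ and $b$ agree on $H\cap U$, then $\widehat a$ and $\widehat b$ agree on $H$. The group $C^X\rtimes G$ is locally compact, and therefore $\widehat a=\widehat b$. Since $a_u(U)=a(u)$ for $u\in U$, we get $a=b$.
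\end{proof}

\begin{prop}[Density]\label{density}
If $H$ is epimorphic in $G$, then $HN(G)$ is dense in $G$.
\end{prop}

\begin{proof}
Replace $G$ by $G/N(G)$, and $H$ by the closure of its image. Then $G^\circ=\R^n\times C$ with $C$ compact, and we have to prove that $H=G$. By \ref{S1} and Lemma \ref{wreath}\,i), the subgroup $HG^\circ$ is dense. So it is enough to prove that $G^\circ\subseteq H$.

Take $K$ as in \ref{S1}, and put
\[
U=G^\circ K,\qquad P=U/K,\qquad S=(H\cap U)K/K .
\]
The subgroup $S$ is closed in $P$, because $K$ is compact. The group $P$ is the image of $\R^n\times C$, so its quotient by its centre $Z$ is compact. Lemmas \ref{wreath}\,ii) and \ref{compact} show that $S$ has dense image in $P/Z$; that is to say, $SZ$ is dense in $P$.

The normalizer of $S$ is closed and contains $SZ$. Hence $S$ is normal in $P$. The group $P/S$ is abelian, since the image of $Z$ is dense in it. A character of $P/S$ gives a morphism from $U$ to the circle group that is trivial on $H\cap U$, so it is trivial by Lemma \ref{wreath}\,ii). Therefore $S=P$.

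This shows that $G^\circ\subseteq HK$. Since $K$ can be taken arbitrarily small and $H$ is closed, $G^\circ\subseteq H$.
\end{proof}

\section{Main theorems}\label{mainsection}

Given morphisms $\alpha,\beta\colon G\to L$, we put $z(g)=\beta(g)\alpha(g)^{-1}$. The map $z$ is continuous and satisfies
\begin{equation}\label{cocycle}
z(gg')=z(g)\cdot\alpha(g)\,z(g')\,\alpha(g)^{-1}.
\end{equation}
If $\alpha$ and $\beta$ agree on $H$, then $z(gh)=z(g)$ for all $g\in G$ and $h\in H$.

\begin{prop}[Reduced targets]\label{reducedtarget}
Assume that $H$ is linearly epimorphic in $G$ and that $HG^\circ$ is dense. If $L$ is a reduced locally compact group, then two morphisms $\alpha,\beta\colon G\to L$ that agree on $H$ are equal.
\end{prop}

\begin{proof}
The set $z(G^\circ)$ is connected and contains $1$. It equals $z(G^\circ H)$, so it is dense in $z(G)$. Hence $z(G)$ is connected, and in particular $z(G)\subseteq L^\circ$.

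Let $\mathfrak l$ be the Lie algebra of $L^\circ$. By Lemma \ref{reduced}\,ii), the formula
\begin{equation}\label{endrep}
g\cdot T=\Ad\beta(g)\circ T\circ\Ad\alpha(g)^{-1}
\end{equation}
defines a representation of $G$ on $\End(\mathfrak l)$. The identity operator is fixed by $H$, hence by $G$. So $\Ad z(g)$ is the identity for every $g$, and $z$ takes values in the centre of $L^\circ$. Being connected, $z(G)$ lies in the identity component $V$ of this centre.

By Lemma \ref{reduced}\,iii), $V$ is a vector group. The group $G$ acts linearly on $V$ through $\Ad\circ\,\alpha$; we denote this action by $gv$. In additive notation, \eqref{cocycle} reads $z(gg')=z(g)+gz(g')$. Therefore
\[
g\cdot(v,t)=\bigl(gv+t\,z(g),\,t\bigr)
\]
defines a representation of $G$ on $V\oplus\R$. The vector $(0,1)$ is fixed by $H$, hence by $G$. This means that $z$ is trivial.
\end{proof}

\begin{theo}[Main Theorem]\label{main}
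A closed subgroup $H$ of a locally compact group $G$ is epimorphic if and only if $HN(G)$ is dense in $G$ and $H$ is linearly epimorphic.

Consequently, a morphism $f\colon H\to G$ is an epimorphism of $\LC$ if and only if $f(H)N(G)$ is dense and $f^*\colon\Rep(G)\to\Rep(H)$ is fully faithful.
\end{theo}

\begin{proof}
The two conditions are necessary by Lemma \ref{semidirect} and Proposition \ref{density}.

Assume that they hold, and let $\alpha,\beta\colon G\to L$ be morphisms of $\LC$ that agree on $H$. Put $W=W(L)$. Since $N(G)\subseteq G^\circ$, Proposition \ref{reducedtarget} applies to the composites of $\alpha$ and $\beta$ with $L\to L/W$. Hence $z(G)\subseteq W$.

By Remark \ref{centralizes}, the group $Q=L^\circ/Z_{L^\circ}(W)$ is compact. It acts continuously on $W$ by conjugation, so $W\rtimes Q$ is a compact group. Let $\overline\alpha\colon G^\circ\to Q$ be induced by $\alpha$. By \eqref{cocycle}, the map
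\[
G^\circ\to W\rtimes Q,\qquad g\mapsto\bigl(z(g),\overline\alpha(g)\bigr)
\]
is a morphism. Its codomain is compact, so it is trivial on $N(G)$. Thus $\alpha$ and $\beta$ agree on $N(G)$ as well as on $H$. Since $HN(G)$ is dense, $\alpha=\beta$.

The second statement follows by taking the closure of the range and using Remark \ref{functor}.
\end{proof}

For large subgroups, the density condition alone is enough. The argument is the one used by Furstenberg \cite{Fur} for Borel's density theorem.

\begin{coro}[Lattices]\label{lattice}
Let $H$ be a closed subgroup of $G$. Assume that $G/H$ is compact or carries an invariant Radon probability measure. Then $H$ is epimorphic if and only if $HN(G)$ is dense.
\end{coro}

\begin{proof}
Assume that $HN(G)$ is dense. Let $v$ be a vector fixed by $H$ in a representation, and let $V$ be the span of its orbit. We claim that $G$ has bounded image in $\GL(V)$. Given this, the image has compact closure, so $N(G)$ acts trivially on $V$. Then $v$ is fixed by $HN(G)$, hence by $G$, and Theorem \ref{main} applies.

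If $G/H$ is compact, the orbit of $v$ is a bounded invariant spanning set, and the claim follows.

In the other case, let $\mu$ be the image of the invariant measure under $gH\mapsto gv$. It is an invariant probability measure on $V$ that is not concentrated on a proper subspace. By compactness of the unit sphere of $V^*$, there is $\delta>0$ such that $\mu(|\lambda|>\delta)>\delta$ for every $\lambda\in V^*$ of norm $1$. Hence
\[
\{\lambda\in V^*:\mu(|\lambda|>1)\le\delta\}
\]
is bounded. It is also an invariant neighbourhood of $0$, which proves the claim.
\end{proof}

\begin{lem}[Compact supplements]\label{supplement}
If $H$ is epimorphic in $G$ and $HW(G)$ is dense, then $H=G$.
\end{lem}

\begin{proof}
Put $W=W(G)$. Since $W$ is compact, $HW$ is closed, so $HW=G$. The closed subgroup $M=H\cap W$ is normalized by $H$ and, by Remark \ref{centralizes}, centralized by $N(G)$. By Proposition \ref{density}, it is normal in $G$.

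The morphism $H/M\to G/W$ is a closed continuous bijection, hence an isomorphism. The composite
\[
G\to G/W\cong H/M\subseteq G/M
\]
agrees on $H$ with the quotient map $G\to G/M$. So the two morphisms are equal, and $H/M=G/M$.
\end{proof}

\begin{coro}[Cowellpoweredness]\label{cowell}
If $f\colon H\to G$ is an epimorphism of $\LC$, then $f(H)$ together with a countable set generates a dense subgroup of $G$. In particular, $\LC$ is cowellpowered.
\end{coro}

\begin{proof}
Choose a countable set $D\subseteq G^\circ$ with dense image in the connected Lie group $G^\circ/W(G)$. The closed subgroup $M$ generated by $f(H)$ and $D$ is epimorphic. The closed subgroup $MW(G)$ contains $f(H)G^\circ$, which is dense. By Lemma \ref{supplement}, $M=G$.

Hence $G$ has a dense subset of cardinality at most $\kappa=|H|+\aleph_0$, and $|G|\le 2^{2^\kappa}$.
\end{proof}

\subsection*{Examples and counterexamples}

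Neither condition of Theorem \ref{main} implies the other. For $G=\SL_2(\R)$ we have $N(G)=G$, so every closed subgroup satisfies the density condition. The subgroup $\mathrm{SO}(2)$ fixes a nonzero quadratic form, and so it is not linearly epimorphic.

For the other direction, let $G=\mathrm{SU}(2)^\Z\rtimes\Z$, where $\Z$ acts by the shift, and let $H=\Z$. A representation of $G$ is trivial on all but finitely many factors $\mathrm{SU}(2)$, because $\GL(V)$ has no small subgroups. The factors are conjugate, so the representation is trivial on $G^\circ$. Hence $H$ is linearly epimorphic, and even $HG^\circ=G$. But $N(G)$ is trivial, so $H$ is not epimorphic.

Corollary \ref{lattice} gives epimorphisms whose codomains are not Lie groups. For $n\ge2$, consider the lattices
\[
\SL_n(\Z[1/p])\subseteq\SL_n(\R)\times\SL_n(\Q_p),\qquad \SL_n(\Q)\subseteq\SL_n(\mathbb A),
\]
where $\mathbb A$ is the ring of adeles. In both cases $N(G)=\SL_n(\R)$, and the density condition is the strong approximation theorem \cite[Chapter 7]{PR}. So both inclusions are epimorphisms of $\LC$. On the other hand, a totally disconnected group, such as $\SL_n(\Q_p)$, has no proper closed epimorphic subgroup.

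\begin{rem}
The linear condition cannot be tested in the adjoint group alone. Let $G=\SL_2(\R)\times\R$, and let $H$ consist of the pairs $(b,\log b_{11})$ with $b$ upper triangular with positive diagonal. Then $HN(G)=G$, and the image of $H$ in $\mathrm{PSL}_2(\R)$ is epimorphic by Corollary \ref{lattice}. But $H$ fixes the first basis vector in the representation $(g,t)\mapsto e^{-t}g$.
\end{rem}

\section{Amenability and dense ranges}\label{amenablesection}

Recall that a connected Lie group is amenable if and only if its quotient by its solvable radical is compact \cite[Section 4.1]{Zim}. We use two facts about discrete subgroups.

\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} A discrete subgroup of a connected amenable Lie group is virtually polycyclic, and hence finitely generated (Milnor \cite[Section 2]{Mil77}).
\item\label{D2} A discrete subgroup $\Gamma$ of a simply connected nilpotent Lie group $P$ is a lattice in a closed connected subgroup of $P$. If $\Gamma$ is a lattice in $P$, its image in $P/[P,P]$ is discrete (Malcev; see \cite[Chapter II]{Rag}).
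\end{enumerate}

The following lemma is a variant of the results of Zassenhaus and Auslander (see \cite{Aus} and \cite[Chapter VIII]{Rag}). We prove the form that we need.

\begin{lem}[Small commutators]\label{commutators}
Let $P$ be a connected Lie group and $A$ a closed normal vector subgroup. If $\Gamma$ is a finitely generated discrete subgroup such that $\Gamma A$ is dense in $P$, then $\Gamma$ is nilpotent.
\end{lem}

\begin{proof}
Put $Q=P/A$, and let $\rho$ be the conjugation action of $Q$ on $A$. Choose a norm on $A$, coordinates on $Q$ centred at $1$, and a smooth local section $s$ of $P\to Q$ with $s(1)=1$. Write $|q|$ for the norm of the coordinate vector of $q$.

With $[x,y]=xyx^{-1}y^{-1}$, for small $q,q'$ and all $a,a'\in A$ we have $[a\,s(q),\,a's(q')]=a''s(q'')$, where $q''=[q,q']$ and
\[
a''=\bigl(1-\rho(qq'q^{-1})\bigr)a+\bigl(\rho(q)-\rho(q'')\bigr)a'+e(q,q').
\]
Here $e(q,q')=[s(q),s(q')]\,s(q'')^{-1}\in A$ is smooth, and it vanishes if $q=1$ or $q'=1$. Hence there are $c,\varepsilon>0$ such that, whenever $|q|,|q'|<\varepsilon$,
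\begin{equation}\label{estimate}
|q''|\le c\,|q|\,|q'|,\qquad \|a''\|\le c\,\bigl(|q'|\,\|a\|+|q|\,\|a'\|+|q|\,|q'|\bigr).
\end{equation}
We may assume that $c\varepsilon\le1/2$.

A dense subgroup of a connected group is generated by its intersection with any neighbourhood of the identity. Applying this to the image of $\Gamma$ in $Q$, we see that $\Gamma$ is generated by its elements $a\,s(q)$ with $|q|<\varepsilon$. So it is generated by a finite set $F$ of such elements. Let $m$ be a bound for $\|a\|$ on $F$.

Given $x_1,x_2,\ldots\in F$, put $y_1=x_1$ and $y_{k+1}=[y_k,x_{k+1}]$, and write $y_k=a_ks(q_k)$. By \eqref{estimate},
\[
|q_k|\le2^{1-k}\varepsilon,\qquad \|a_{k+1}\|\le\tfrac12\|a_k\|+2^{-k}(m+\varepsilon).
\]
So $y_k$ tends to $1$, uniformly in the choice of the $x_i$. Since $\Gamma$ is discrete, there is $k$ for which all these commutators $y_k$ are trivial. They normally generate the $k$-th term of the lower central series of $\Gamma$.
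\end{proof}

\begin{theo}[Dense ranges]\label{amenable}
For a locally compact group $G$, the following statements are equivalent.
\begin{enumerate}[i)]
\item Every epimorphism of $\LC$ with codomain $G$ has dense range.
\item The identity component $G^\circ$ is amenable.
\end{enumerate}
\end{theo}

\begin{proof}
Suppose that $G^\circ$ is not amenable, and let $R$ be its largest closed normal amenable subgroup. Then $R$ is normal in $G$, and $S=G^\circ/R$ is a nontrivial product of noncompact simple Lie groups with trivial centre. A minimal parabolic subgroup of $S$ is proper, cocompact and self-normalizing, and all such subgroups are conjugate. Let $B\subseteq G^\circ$ be the preimage of one of them, and let $H$ be the normalizer of $B$ in $G$.

Then $H$ is closed, $H\cap G^\circ=B$ and $HG^\circ=G$. So $H$ is proper and cocompact. The group $G^\circ/\overline{RN(G)}$ is a quotient of $S$, and it is amenable by \ref{S3}, so it is trivial. As $R\subseteq H$, the subgroup $HN(G)$ is dense. By Corollary \ref{lattice}, $H$ is epimorphic. Thus i) implies ii).

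Conversely, let $G^\circ$ be amenable and let $H$ be epimorphic in $G$. We prove that $H=G$ by induction on the dimension of $G^\circ/W(G)$. By Lemma \ref{supplement}, we may assume that $G$ is reduced. If $G^\circ$ is trivial, Proposition \ref{density} gives the result.

So let $G^\circ$ be nontrivial. It is amenable and not compact, so its radical is nontrivial. Let $A$ be the last nontrivial term of the closed derived series of the radical. It is normal in $G$, and it is a vector group by Lemma \ref{reduced}\,iii). By the induction hypothesis for $G/A$, the subgroup $HA$ is dense in $G$.

\begin{enumerate}[1.]
\item \emph{$\Ad H$ is Zariski dense in $\Ad G$.} Let $\mathbf G$, $\mathbf H$ and $\mathbf A$ be the Zariski closures of $\Ad G$, $\Ad H$ and $\Ad A$ in $\GL(\mathfrak g\otimes\C)$. The subgroup $\mathbf A$ is abelian and normal, and $\mathbf G=\mathbf H\mathbf A$. Hence $\mathbf G/\mathbf H\cong\mathbf A/(\mathbf A\cap\mathbf H)$ is an affine variety.

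A regular function on this variety is a vector fixed by $H$ in the right regular representation of $\mathbf G$, which is a union of finite-dimensional representations. By Lemma \ref{semidirect}, the function is constant. Therefore $\mathbf H=\mathbf G$.

\item \emph{We may assume that $H$ is totally disconnected.} The Lie algebra of $H^\circ$ is stable under $\Ad H$, hence under $\Ad G$. So $H^\circ$ is normal in $G$. If $H^\circ$ is nontrivial, the induction hypothesis for $G/H^\circ$ gives $H=G$. From now on we assume that $H^\circ$ is trivial, and we derive a contradiction.

\item \emph{$H$ determines a discrete nilpotent subgroup of $G^\circ$.} Let $U=G^\circ\times K$ be as in Lemma \ref{reduced}, and let $\Gamma$ be the projection of $H\cap U$ to $G^\circ$. The projection is proper, so $\Gamma$ is closed and isomorphic to $(H\cap U)/(H\cap K)$. It is therefore a totally disconnected closed subgroup of a Lie group; that is to say, it is discrete.

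The subgroups $HA$ and $HN(G)$ are dense in $G$, and $U$ is open and contains $A$ and $N(G)$. Hence $\Gamma A$ and $\Gamma N(G)$ are dense in $G^\circ$. By \ref{D1} and Lemma \ref{commutators}, $\Gamma$ is nilpotent.

\item \emph{$G^\circ$ is nilpotent.} Let $\mathbf T$ be the identity component of the Zariski closure of $\Ad\Gamma=\Ad(H\cap U)$. It is nilpotent. Since $U/G^\circ$ is compact and open, $U\cap hUh^{-1}$ has finite index in both $U$ and $hUh^{-1}$, for every $h\in H$. So $\Ad H$ normalizes $\mathbf T$, and by the first step $\mathbf T$ is normal in $\mathbf G$.

By Fitting's theorem, the product $\mathbf T\mathbf A$ of two nilpotent normal subgroups is nilpotent. Since $\Gamma A$ is dense in the connected group $G^\circ$, we have $\Ad G^\circ\subseteq\mathbf T\mathbf A$. Hence $G^\circ$ is nilpotent.
\end{enumerate}

The maximal compact subgroup of a connected nilpotent Lie group is central. As $G$ is reduced, $G^\circ$ is thus simply connected, and $E=G^\circ/[G^\circ,G^\circ]$ is a nonzero vector group. Characters separate the points of $E$, so $N(G)\subseteq[G^\circ,G^\circ]$. By the third step, $\Gamma$ has dense image in $E$.

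By \ref{D2}, $\Gamma$ is a lattice in a closed connected subgroup of $G^\circ$. This subgroup maps onto $E$, so it equals $G^\circ$ by nilpotency. By \ref{D2} again, the image of $\Gamma$ in $E$ is discrete. This is a contradiction.
\end{proof}

\section{Epimorphisms of Lie groups}\label{liesection}

In this section, as in \cite{PU}, a \emph{locally convex Lie group} is a Lie group modelled on a complete locally convex space, and morphisms are smooth. Smoothness and regularity are understood in the sense of Milnor \cite{Mil84}. We have the following inclusions of categories of Lie groups:
\[
\text{finite-dimensional}\ \subseteq\ \text{Banach}\ \subseteq\ \text{regular Fr\'echet}\ \subseteq\ \text{locally convex}.
\]

\subsection*{Finite-dimensional codomains}

The next lemma is known in the theory of Lie algebras of operators (see \cite{BS} for that theory). We include its short proof.

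\begin{lem}[Perfect Lie algebras]\label{perfect}
Let $\mathfrak p$ be a finite-dimensional Lie algebra with $[\mathfrak p,\mathfrak p]=\mathfrak p$, acting on a Banach space by bounded operators. Then the unital associative algebra generated by these operators is finite-dimensional.
\end{lem}

\begin{proof}
We may complexify, and identify $\mathfrak p$ with its image. Let $\mathfrak i$ be the span of the nilpotent operators in $\mathfrak p$. It is stable under conjugation by $\exp y$ for $y\in\mathfrak p$, so it is an ideal.

Let $x$ be a root vector of a Levi subalgebra of $\mathfrak p$, so that $[t,x]=2x$ for some $t\in\mathfrak p$. Then $[t,x^n]=2nx^n$, whence $n\|x^n\|\le\|t\|\,\|x^n\|$ for every $n$. So $x$ is nilpotent.

It follows that $\mathfrak i$ contains the Levi subalgebra. Thus $\mathfrak p/\mathfrak i$ is solvable and perfect, and hence zero. So $\mathfrak p$ has a basis of nilpotent operators, and the Poincar\'e--Birkhoff--Witt theorem gives the result.
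\end{proof}

\begin{theo}[Banach--Lie targets]\label{banach}
For a morphism of finite-dimensional Lie groups, the following statements are equivalent.
\begin{enumerate}[i)]
\item It is an epimorphism of finite-dimensional Lie groups.
\item It is an epimorphism of $\LC$.
\item It is an epimorphism of Banach--Lie groups.
\end{enumerate}
\end{theo}

\begin{proof}
Let $G$ be the codomain and $H$ the closure of the range. Clearly iii) implies i).

Assume i). For a representation $V$, the group $V\rtimes G$ is a Lie group, so the proof of Lemma \ref{semidirect} shows that $H$ is linearly epimorphic. To verify the density condition of Theorem \ref{main}, we pass to $G/N(G)$. So we assume that $G^\circ=\R^n\times C$ with $C$ compact, and we prove that $H=G$.

Epimorphisms of discrete groups are surjective, so $HG^\circ=G$. Put $H_0=H\cap G^\circ$. We first observe that
\begin{equation}\label{retraction}
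\text{if $M$ is closed and normal in $G$ and $H_0\subseteq M\subseteq G^\circ$, then $M=G^\circ$.}
\end{equation}
Indeed, $HM/M$ maps bijectively onto the discrete group $G/G^\circ$. The resulting morphism $G\to G/G^\circ\cong HM/M\subseteq G/M$ agrees with the quotient map on $H$. Hence it equals the quotient map, which is therefore trivial on $G^\circ$.

Let $Z$ be the centre of $G^\circ$. The group $G^\circ/Z$ is compact and semisimple, so $\Aut(G^\circ/Z)$ is a compact Lie group. By Lemma \ref{compact}, the images of $H$ and of $G$ in it have the same closure. The subgroup $\overline{H_0Z}/Z$ is stable under $H$, hence under $G$. By \eqref{retraction}, $H_0Z$ is dense in $G^\circ$. So $H_0$ is normalized by $G^\circ$ as well as by $H$, and \eqref{retraction} gives $H_0=G^\circ$. This proves ii).

Now assume ii), with the original $G$ and $H$. Let $\alpha,\beta\colon G\to L$ be morphisms to a Banach--Lie group that agree on $H$. Let $\mathfrak p$ be the last term of the derived series of the Lie algebra of $G$, and let $P$ be the corresponding analytic subgroup. It is normal in $G$, and $G/\overline P$ has solvable identity component. By Theorem \ref{amenable}, $PH$ is dense in $G$.

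Formula \eqref{endrep} defines a norm-continuous action of $G$ on the Banach space of bounded operators on the Lie algebra of $L$. The identity operator $I$ is fixed by $H$. By Lemma \ref{perfect}, the orbit $P\cdot I$ lies in a finite-dimensional subspace. Since $PH$ is dense, $G\cdot I$ lies in the same subspace. As $H$ is linearly epimorphic, $I$ is fixed by $G$.

Hence $z(g)=\beta(g)\alpha(g)^{-1}$ is central in $L^\circ$ for every $g\in P$. By \eqref{cocycle}, $z$ restricts to a homomorphism from the perfect group $P$ to an abelian group, so it is trivial on $P$. Thus $\alpha$ and $\beta$ agree on $PH$, and iii) holds.
\end{proof}

With Fr\'echet--Lie targets the answer changes. For connected groups, the next theorem is due to Pestov and Uspenskij \cite{PU}, who ask about the general case. The difficulty is that $C^\infty(G)$ is not a Fr\'echet space when $G$ has uncountably many components.

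\begin{theo}[Fr\'echet--Lie targets]\label{frechet}
A morphism of finite-dimensional Lie groups which is an epimorphism of regular Fr\'echet--Lie groups has dense range.
\end{theo}

\begin{proof}
Let $H$ be a proper closed subgroup of a finite-dimensional Lie group $G$. If $G$ acts smoothly and linearly on a Fr\'echet space $V$, then $V\rtimes G$ is a regular Fr\'echet--Lie group, being an extension of regular Lie groups \cite[38.6]{KM}. As in Lemma \ref{semidirect}, it is enough to find such a $V$ with $V^H\ne V^G$.

If $HG^\circ\ne G$, take $V=\ell^2(G/HG^\circ)$. The action is smooth because the open subgroup $G^\circ$ acts trivially.

Assume that $HG^\circ=G$, so that $H_0=H\cap G^\circ$ is a proper subgroup of $G^\circ$. Let $\mathcal A$ be the stabilizer of $H_0$ in $\Aut(G^\circ)$. It is a closed subgroup, and hence a second countable Lie group. For $h\in H$, let $c_h\in\mathcal A$ be conjugation by $h$. Then
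\[
D=\{(h^{-1},c_h):h\in H_0\}
\]
is a closed subgroup of $G^\circ\rtimes\mathcal A$. It centralizes $G^\circ$ and is normalized by $\mathcal A$, so it is normal. Put
\[
G'=(G^\circ\rtimes\mathcal A)/D,\qquad H'=(H_0\rtimes\mathcal A)/D .
\]
The group $G'$ is a second countable Lie group, and $H'$ is closed in it.

The formula $j(gh)=(g,c_h)D$, for $g\in G^\circ$ and $h\in H$, gives a well-defined homomorphism $j\colon G\to G'$. It is smooth because it is smooth on $G^\circ$. We have $j(H)\subseteq H'$, while $j(g_0)\notin H'$ for any chosen $g_0\in G^\circ\setminus H_0$.

Let $G$ act through $j$ by left translations on the Fr\'echet space $V=C^\infty(G')$. This action is smooth. Take a smooth function on the manifold $H'\backslash G'$ that separates the cosets of $1$ and $j(g_0)$. Its pullback to $G'$ is fixed by $H$ and not by $g_0$.
\end{proof}

\subsection*{Banach--Lie codomains}

Let $E$ be the real Hilbert space $L^2[0,1]$, and let $\Lambda\subseteq E$ be the subgroup generated by the indicator functions of the dyadic intervals. Its closure, the group of integer-valued functions, is Hofmann's example of a closed connected subgroup of a Banach space that contains no line (see \cite[Section IV.3]{Neeb}).

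\begin{lem}\label{integer}
Two morphisms $\alpha,\beta\colon E\to L$ to a locally convex Lie group that agree on $\Lambda$ are equal.
\end{lem}

\begin{proof}
Let $z(x)=\beta(x)\alpha(x)^{-1}$. Choose a chart $\kappa$ of $L$ with $\kappa(1)=0$, and a continuous linear functional $\lambda$ on the model space. The function $\psi=\lambda\circ\kappa\circ z$ is smooth near $0\in E$, and it vanishes at the points of $\Lambda$ in its domain.

The third differential $(y,x)\mapsto d^3\psi(y)(x,x,x)$ is jointly continuous at $(0,0)$, and it is homogeneous of degree $3$ in $x$. So it is bounded by a constant multiple of $\|x\|^3$ for $y$ near $0$. Taylor's formula then gives a constant $c$ such that
\[
|\psi(x)-\psi(-x)-2\,d\psi(0)x|\le 2c\,\|x\|^3
\]
for all small $x$. If $J$ is a short dyadic interval, then $\pm1_J\in\Lambda$ and $\|1_J\|=|J|^{1/2}$. Hence $|d\psi(0)1_J|\le c\,|J|^{3/2}$.

Divide an arbitrary dyadic interval $J$ into $2^n$ equal parts. For large $n$ we get
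\[
|d\psi(0)1_J|\le c\,|J|^{3/2}\,2^{-n/2}.
\]
So $d\psi(0)$ vanishes on all these indicator functions. Their span is dense, so $d\psi(0)=0$.

By the Hahn--Banach theorem, the differential of $z$ at $0$ vanishes; that is to say, $\alpha$ and $\beta$ induce the same map of Lie algebras. A smooth homomorphism with connected domain is determined by this map \cite[Section 7]{Mil84}.
\end{proof}

Thus the inclusion of the countable discrete group $\Lambda$ in $E$ is already an epimorphism of locally convex Lie groups. The domain can also be taken connected.

\begin{theo}[Hilbert--Lie groups]\label{hilbert}
There is a morphism of connected separable abelian Hilbert--Lie groups whose range is not dense and which is an epimorphism of locally convex Lie groups. In particular, it is an epimorphism of regular Fr\'echet--Lie groups.
\end{theo}

\begin{proof}
Let $u_1,u_2,\ldots$ be the indicator functions of the dyadic intervals, and let $e_1,e_2,\ldots$ be the standard basis of $\ell^2$. Let $\Delta\subseteq E\oplus\ell^2$ be the subgroup generated by the pairs $(u_n,e_n)$. Its nonzero elements have norm at least $1$, so it is discrete. Hence $G=(E\oplus\ell^2)/\Delta$ is a connected separable abelian Hilbert--Lie group. Consider
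\[
f\colon\ell^2\to G,\qquad f(y)=(0,y)+\Delta .
\]
The preimage of the range of $f$ in $E\oplus\ell^2$ is $\Lambda\oplus\ell^2$. It is not dense, since every element of $\Lambda$ is at distance at least $1/2$ from the constant function $1/2$. So the range of $f$ is not dense.

If two morphisms from $G$ to a locally convex Lie group agree on the range of $f$, their composites with $E\oplus\ell^2\to G$ agree on $\Lambda$ and on $\ell^2$. By Lemma \ref{integer}, the composites also agree on $E$. Hence the two morphisms are equal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aus} L.~Auslander, Bieberbach's theorem on space groups and discrete uniform subgroups of Lie groups II, \emph{Amer. J. Math.} 83 (1961).

\bibitem{BS} D.~Belti\c{t}\u{a} and M.~\c{S}abac, \emph{Lie Algebras of Bounded Operators}, Birkh\"auser, 2001.

\bibitem{Berg} G.~M. Bergman, Epimorphisms of Lie algebras, unpublished notes, 1970.

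\bibitem{BB} F.~Bien and A.~Borel, Sous-groupes \'epimorphiques des groupes lin\'eaires alg\'ebriques I, \emph{C. R. Acad. Sci. Paris S\'er. I} 315 (1992).

\bibitem{Chi} A.~Chirvasitu, On the dearth of coproducts in the category of locally compact groups, arXiv:2107.11796.

\bibitem{Dix} J.~Dixmier, \emph{$C^*$-Algebras}, North-Holland, 1977.

\bibitem{Fur} H.~Furstenberg, A note on Borel's density theorem, \emph{Proc. Amer. Math. Soc.} 55 (1976).

\bibitem{Iwa} K.~Iwasawa, On some types of topological groups, \emph{Ann. of Math.} 50 (1949).

\bibitem{KK} M.~Krasner and L.~Kaloujnine, Produit complet des groupes de permutations et probl\`eme d'extension de groupes III, \emph{Acta Sci. Math. (Szeged)} 14 (1951).

\bibitem{KM} A.~Kriegl and P.~W. Michor, \emph{The Convenient Setting of Global Analysis}, Amer. Math. Soc., 1997.

\bibitem{Mil77} J.~Milnor, On fundamental groups of complete affinely flat manifolds, \emph{Adv. Math.} 25 (1977).

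\bibitem{Mil84} J.~Milnor, Remarks on infinite-dimensional Lie groups, in \emph{Relativity, Groups and Topology II}, North-Holland, 1984.

\bibitem{MZ} D.~Montgomery and L.~Zippin, \emph{Topological Transformation Groups}, Interscience, 1955.

\bibitem{Neeb} K.-H. Neeb, Towards a Lie theory of locally convex groups, \emph{Japan. J. Math.} 1 (2006).

\bibitem{Num} E.~C. Nummela, On epimorphisms of topological groups, \emph{General Topology Appl.} 9 (1978).

\bibitem{PU} V.~G. Pestov and V.~V. Uspenskij, On epimorphisms in some categories of infinite-dimensional Lie groups, \emph{J. Lie Theory} 31 (2021), arXiv:2102.07276.

\bibitem{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic Groups and Number Theory}, Academic Press, 1994.

\bibitem{Pog} D.~Poguntke, Epimorphisms of compact groups are onto, \emph{Proc. Amer. Math. Soc.} 26 (1970).

\bibitem{Rag} M.~S. Raghunathan, \emph{Discrete Subgroups of Lie Groups}, Springer, 1972.

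\bibitem{Reid} G.~A. Reid, Epimorphisms and surjectivity, \emph{Invent. Math.} 9 (1970).

\bibitem{Usp} V.~V. Uspenskij, The epimorphism problem for Hausdorff topological groups, \emph{Topology Appl.} 57 (1994).

\bibitem{Zim} R.~J. Zimmer, \emph{Ergodic Theory and Semisimple Groups}, Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
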